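# Optimal Bounds on the Decay and Revival of Quantum Dissension under Quantum Noisy Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of several three-qubit families indicate that quantum dissension escapes sudden death in noisy channels. We prove a quantitative form of this statement for every initial state of any number of qubits. It concerns the dissension $\delta_2$, which is the discord for a joint measurement on a group of qubits. Under any Lindblad evolution, the average of $\delta_2$ over any time window is at least a state-independent constant times the fourth power of its initial value. The power four is optimal, already for three depolarized qubits. For amplitude damping, dephasing and depolarizing noise we give a lower bound at every instant. With $m$ measured qubits, $\delta_2$ can vanish and revive at most $m-1$ times under dephasing or depolarizing noise, $m$ times under amplitude damping, and $2m-2$ times under infinite-temperature damping. Each number is attained. For the three unital channels we also find the fastest possible rate of decay. In contrast, the one-particle dissension $\delta_1$ can die permanently in finite time.

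## I. Introduction

Local Markovian noise can destroy entanglement in finite time [1]. Quantum discord [2], which also detects correlations in separable states, behaves differently. Werlang *et al.* [3] found that it decays only asymptotically for several two-qubit families, and local noise can even create it [4, 5]. Sarangi and Chakrabarty [6] studied its three-qubit extension, quantum dissension [7], for four families of states. They mostly observed asymptotic decay, with temporary revivals in some cases.

The closest general theorem we know is due to Ferraro *et al.* [8]. By following the commutator $[\rho,\rho_A\otimes I]$ in time, they excluded sudden death of discord under Markovian noise whenever this commutator is initially nonzero. They also bounded the number of zeros by an expression quadratic in the number of distinct eigenvalues of the channel, which gives five for three depolarized qubits. Their argument does not estimate how much discord survives. Faithful lower bounds on the discord of a given state are known [9], but they do not compare the output of a channel with its input.

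This leaves three questions. *How much dissension must survive? How fast can it decay? How often can it vanish and return?* In this work we answer them by bounding dissension on both sides by a commutator and following that commutator in time. For three depolarized qubits the answers are the fourth power of the initial value, $e^{-10\Gamma t}$, and once. All three are optimal.

In Section II we define the dissensions and prove the commutator bounds. In Section III we prove the dynamical bounds and construct extremal states for each channel. We conclude in Section IV.

## II. Quantum Dissension & Commutators

All systems are finite dimensional and logarithms are natural. We write $X,Y,Z$ for the Pauli matrices, $\sigma_+=\sigma_-^\dagger=|0\rangle\langle1|$, and $\tau(\mathbf r)$ for the qubit state with Bloch vector $\mathbf r$. The operator, trace and Hilbert–Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$.

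For a state $\rho$ of $AB$ and a POVM $M=\{M_j\}$ on $A$, the mutual information lost in the measurement is
$$D_M(\rho)=I(A:B)-I(M:B)\ge0 .$$
If $A\to JE$ is an isometric extension of the measurement channel, then $D_M=I(E:B|J)$. Hence, for fixed $M$, no channel on $B$ increases $D_M$ [10].

### A. Dissension for One-Particle Measurement

Label three qubits $1,2,3$. Let $D(U|V)$ be the loss of information about $U$ when qubit $V$ is measured in a chosen basis. By Lemma 4 of [7],
$$\delta_1=\min\big[D(12|3)-D(1|3)-D(2|3)-D(1|2)-D(2|1)\big], \tag{1}$$
with the minimum over bases. This quantity can be negative.

### B. Dissension for Joint Measurement

We put
$$\delta_2(\rho)=\min_M D_M(\rho),$$
with the minimum over all orthonormal bases of $A$. Usually $A$ will consist of $m\ge1$ qubits and $B$ of $k\ge1$ qubits. The case $(m,k)=(2,1)$ is the two-particle dissension of [6, 7], and $(1,1)$ is two-qubit discord.

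Those papers evaluate the minimum over a two-angle family of bases. This can only raise it, so our lower bounds also bound their value. Our lower estimates hold for every POVM and our upper estimates use bases. All results on $\delta_2$ therefore remain true if the minimum is taken over POVMs.

### C. Bounds in Terms of Commutators

For an operator $O$ on $B$, let $\rho[O]=\operatorname{tr}_B[(I\otimes O)\rho]$, and define
$$K(\rho)=\max_{O,O'}\big\|\,[\rho[O],\rho[O']]\,\big\|_1 ,$$
where $O,O'$ are Hermitian contractions. It is known that the discord vanishes exactly when these operators commute [11, 12]. We need quantitative forms of both directions.

We say that a channel $\mathcal N$ on $B$ *has transmission* $\kappa\in(0,1]$ if, for every Hermitian contraction $O$, there is a Hermitian contraction $\tilde O$ with $\mathcal N^\dagger(\tilde O)=\kappa O$. The identity has transmission $1$.

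**Lemma 1.** *If $\mathcal N$ has transmission $\kappa$, then for every $\rho$ and every POVM $M$,*
$$D_M\big((\mathrm{id}\otimes\mathcal N)\rho\big)\ge \frac{\kappa^2K(\rho)^2}{2160}.$$

The proof combines the comparison of entropy Hessians used by Fuchs and Caves [13] with an error trade-off in the manner of Ozawa and of Lu and Wang [14].

*Proof.* Restrict $A$ to the support of $\rho_A$ and discard zero POVM elements. For $\sigma>0$ put $p_j=\operatorname{tr}M_j\sigma$ and
$$F(\sigma)=\operatorname{tr}\sigma\ln\sigma-\sum_jp_j\ln p_j .$$
This function is homogeneous of degree one. Measuring $B$ with a POVM $\{E_b\}$ cannot increase $D_M$, so any state $\rho'$ with marginal $\rho_A$ satisfies
$$D_M(\rho')\ge\sum_bF(\rho'[E_b])-F(\rho_A). \tag{2}$$

Let $T=\rho[O]$ and $T'=\rho[O']$ attain $K=K(\rho)$. Both lie between $-\rho_A$ and $\rho_A$ and have trace norm at most one. For $x^2+y^2\le1/9$, the operator $\sigma=\rho_A+xT+yT'$ satisfies $\rho_A/2\le\sigma\le3\rho_A/2$. Set $g(x,y)=F(\sigma)$.

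*Step 1: the Hessian.* Work in an eigenbasis of $\sigma$, with eigenvalues $s_a$, and put $f_j=\operatorname{tr}(M_jT)/p_j$. Then
$$\partial_x^2g=\sum_{a,b}|T_{ab}|^2\,\frac{\ln s_a-\ln s_b}{s_a-s_b}-\sum_jf_j^2p_j ,$$
where the fraction means $1/s_a$ if $s_a=s_b$. With $u_{ab}=(s_a-s_b)/(s_a+s_b)$, the series of $\operatorname{artanh}$ gives
$$\frac{\ln s_a-\ln s_b}{s_a-s_b}\ge\frac{2}{s_a+s_b}\Big(1+\frac{u_{ab}^2}{3}\Big).$$

Define $L$ by $T=(\sigma L+L\sigma)/2$, so that $(T-L\sigma)_{ab}=u_{ab}T_{ab}$. Introduce the isometry $V=\sum_j|j\rangle\otimes\sqrt{M_j}$ and the operator $f=\sum_jf_j|j\rangle\langle j|\otimes I$. Since $\operatorname{Re}\operatorname{tr}(\sigma LM_j)=f_jp_j$,
$$\|(VL-fV)\sqrt\sigma\|_2^2=\sum_{a,b}\frac{2|T_{ab}|^2}{s_a+s_b}-\sum_jf_j^2p_j .$$
Using $\operatorname{tr}\sigma\le3/2$ and $u_{aa}=0$, we obtain
$$\tfrac32\,\partial_x^2g\ge\|(VL-fV)\sigma\|_2^2+\tfrac23\|T-L\sigma\|_2^2 .$$
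Let $E=VT-fV\sigma=(VL-fV)\sigma+V(T-L\sigma)$. By Cauchy–Schwarz,
$$\|E\|_2^2\le\tfrac{15}4\,\partial_x^2g .$$
Defining $f'$ and $E'$ from $T'$ in the same way gives $\|E'\|_2^2\le\frac{15}4\partial_y^2g$.

*Step 2: the commutator.* We have
$$TT'=\sigma V^\dagger ff'V\sigma+E^\dagger VT'+(fV\sigma)^\dagger E' .$$
The first term is Hermitian because $f$ and $f'$ commute. Also $\|VT'\|_2\le1$. From $f_j^2p_j\le2\operatorname{tr}M_j\rho_A$ we get $\|fV\sigma\|_2^2\le\frac32\sum_jf_j^2p_j\le3$. Subtracting the adjoint and applying Hölder's inequality,
$$K^2\le4\big(\|E\|_2+\sqrt3\,\|E'\|_2\big)^2\le60\,(\partial_x^2+\partial_y^2)g .$$

*Step 3: averaging.* The function $g-K^2(x^2+y^2)/240$ is therefore subharmonic. So the mean of $g$ on the circle of radius $\kappa/3$ exceeds $g(0,0)$ by at least $\kappa^2K^2/2160$.

Apply (2) to $\rho'=(\mathrm{id}\otimes\mathcal N)\rho$ with
$$E_\pm=\tfrac12\big[I\pm\tfrac13(\tilde O\cos\theta+\tilde O'\sin\theta)\big].$$
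The right side of (2) is the mean of $g$ at two antipodal points of that circle, minus $g(0,0)$. Averaging over $\theta$ proves the lemma. ∎

**Lemma 2.** *If $\dim A=d$, then $\delta_2(\rho)^2\le8d^7K(\rho)$.*

We cut spectra at gaps, as is customary for almost commuting matrices [15]. We then use a block version of the logarithmic bound on the relative entropy of coherence [16].

*Proof.* Fix $K>K(\rho)$ and put $g=\sqrt{8dK}$. Let $\mathcal T$ be the set of all $\rho[O]$ with $O$ a Hermitian contraction. We split $A$ successively into orthogonal blocks, maintaining the following property: after $\ell$ splits, the compressions of $\mathcal T$ to any block have commutators of Hilbert–Schmidt norm at most $(1+\ell/d)K$. Since $\ell<d$, this is below $2K$.

Suppose that the compression of some $T\in\mathcal T$ to a block has a gap of at least $g$ between consecutive eigenvalues. Split the block there, with spectral projectors $P,Q$. Writing the commutator in the eigenbasis of this compression shows that
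$$\|PT'Q\|_2\le2K/g\qquad\text{for all }T'\in\mathcal T .$$
The commutator of two compressions to $P$ differs from the compression of the old commutator by $PT'QT''P-PT''QT'P$. This has norm at most $8K^2/g^2=K/d$. The same holds for $Q$, so the property is maintained.

When no further split is possible, every compression is within operator norm $dg/2$ of a scalar. Choose any basis $\{|a\rangle\}$ adapted to the blocks. Since $2K/g\le dg/2$, all off-diagonal entries of all $T\in\mathcal T$ have modulus at most $dg/2$.

Every contraction on $B$ has the form $O+iO'$ with $O,O'$ Hermitian contractions. Hence the operators $\rho_{ab}=\langle a|\rho|b\rangle$ on $B$ satisfy $\|\rho_{ab}\|_1\le dg$ for $a\ne b$.

For any $W$, the matrix $\begin{pmatrix}|W^\dagger|&-W\\-W^\dagger&|W|\end{pmatrix}$ is positive. Summing over pairs $a<b$ gives
$$\rho\le\Omega:=\sum_a|a\rangle\langle a|\otimes\Big(\rho_{aa}+\sum_{b\ne a}|\rho_{ba}|\Big),\qquad \operatorname{tr}\Omega\le1+d^3g .$$
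Let $\Pi$ dephase $A$ in this basis. Then
$$\delta_2(\rho)\le S(\rho\|\Pi\rho)-S(\rho_A\|\Pi\rho_A)\le S(\rho\|\Omega/\operatorname{tr}\Omega)\le\ln\operatorname{tr}\Omega\le d^3g .$$
The second step holds because $\Pi\rho$ minimizes the relative entropy among block-diagonal states. The third is operator monotonicity of the logarithm. Squaring and letting $K\downarrow K(\rho)$ finishes the proof. ∎

The extremal states will be estimated with a finer bound.

**Lemma 3.** *Let $A$ consist of a qubit and a register with orthonormal basis $\{|f\rangle\}$. Let $\beta_0,\beta_1$ be states of $B$, let $w_f$ be probabilities, and let*
$$\rho=\tfrac12\sum_{f}\sum_{b=0,1}w_f\,\tau(\mathbf r_{fb})\otimes|f\rangle\langle f|\otimes\beta_b,\qquad|\mathbf r_{fb}|\le\tfrac12 .$$
*Then $\delta_2(\rho)\le C\sum_fw_f|\mathbf r_{f0}\times\mathbf r_{f1}|^2$ for an absolute constant $C$.*

*Proof.* By monotonicity on $B$ we may replace $\beta_b$ by $|b\rangle\langle b|$. Measure $f$, and then measure the qubit along $\mathbf r_{f1}-\mathbf r_{f0}$. If these two vectors coincide, nothing is lost.

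Otherwise, call the measurement direction $z$, and let $x$ be the distance from the origin to the line through the two vectors. Write $S(\tau(\mathbf r))=\ln2-\psi(|\mathbf r|^2)$, where $\psi$ is analytic on $(-1,1)$. On this line the function $F$ of Lemma 1 is
$$F=\psi(x^2+z^2)-\psi(z^2)=\int_0^{x^2}\psi'(z^2+u)\,du .$$
Thus $|\partial_z^2F|\le Cx^2$ between the two vectors. The loss for outcome $f$ is the mean of $F$ at the endpoints minus its value at the midpoint. It is at most $Cx^2|\mathbf r_{f1}-\mathbf r_{f0}|^2=C|\mathbf r_{f0}\times\mathbf r_{f1}|^2$. ∎

## III. Effect of Noisy Channels on Quantum Dissension

We begin with arbitrary dynamics, allowing interactions and common baths.

**Theorem 1.** *Let $\Phi_t$, $t\ge0$, be channels on $AB$ that are real analytic in $t$, with $\Phi_0=\mathrm{id}$. This includes every Lindblad semigroup. For each bounded set $J\subset[0,\infty)$ of positive measure there is $c>0$ such that, for all states $\rho$,*
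$$\int_J\delta_2(\Phi_t\rho)\,dt\ge c\,\delta_2(\rho)^4 .$$

*Proof.* Let $O,O'$ attain $K(\rho)$, and put $C(t)=[(\Phi_t\rho)[O],(\Phi_t\rho)[O']]$. Choose a unitary $U$ such that $p(t)=\operatorname{tr}UC(t)$ has $p(0)=K(\rho)$. Then $|p(t)|\le K(\Phi_t\rho)$.

The function $p$ lies in the span of the products of two matrix elements of $\Phi_t$. This is a finite-dimensional space of analytic functions, independent of $\rho$. The $L^2(J)$ seminorm is a norm on it, so $\int_J|p|^2\ge c'|p(0)|^2$ with $c'>0$ independent of $\rho$. Now apply Lemma 1 at time $t$ and Lemma 2 at time $0$. ∎

Next, let each of the $m+k$ qubits pass through the same channel $\Lambda$, and write $\rho_t=\Lambda^{\otimes(m+k)}(\rho)$. As in [6], $\gamma=1-e^{-\Gamma t}$. Let $\Delta$ delete the off-diagonal entries of a qubit operator. Let $\mathcal R_q(W)=\omega\operatorname{tr}W$, where $\omega=\operatorname{diag}(q,1-q)$. The generalized amplitude damping (GAD), dephasing and depolarizing channels are
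$$
\begin{aligned}
\text{GAD:}\quad&\Lambda=\mathcal R_q+\lambda(\mathrm{id}-\Delta)+\lambda^2(\Delta-\mathcal R_q),&&\lambda=\sqrt{1-\gamma},\\
\text{dephasing:}\quad&\Lambda=\Delta+\lambda(\mathrm{id}-\Delta),&&\lambda=\sqrt{1-\gamma},\\
\text{depolarizing:}\quad&\Lambda=\mathcal R_{1/2}+\lambda(\mathrm{id}-\mathcal R_{1/2}),&&\lambda=1-\gamma .
\end{aligned}
$$
We attach the following numbers to them. The last three rows are the unital channels.

| Channel | $\kappa$ | $e$ | $\nu$ | $N$ |
|---|---|---|---|---|
| GAD, $q\ne\frac12$ | $\lambda^2/(2-\lambda^2)$ | $2m-1$ | $m$ | $8m+4k-2$ |
| GAD, $q=\frac12$ | $\lambda^2/(2-\lambda^2)$ | $3$ | $2m-2$ | $8m+4k-2$ |
| Dephasing | $\lambda$ | $2$ | $m-1$ | $4m+2k$ |
| Depolarizing | $\lambda/(2-\lambda)$ | $2$ | $m-1$ | $4m+2k$ |

**Theorem 2.** *For every state $\rho$ there are $\mu_1,\dots,\mu_\nu\in[0,1)$ such that, for all $t\ge0$,*
$$\delta_2(\rho_t)\ \ge\ c\,\delta_2(\rho)^4\,\kappa^{2k}\lambda^{2e}\prod_{j=1}^{\nu}(\lambda^2-\mu_j)^2 . \tag{3}$$
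*For the unital channels one may take $c=2^{-14m-20}$. For $q\ne\frac12$, the constant $c>0$ depends only on $m$ and $q$.*

*In particular, if $\delta_2(\rho)>0$, then $\delta_2(\rho_t)$ vanishes at no more than $\nu$ instants, and $\delta_2(\rho_t)\ge4^{-k}c\,\delta_2(\rho)^4\lambda^N$ for all sufficiently large $t$.*

*Proof. Step 1: the noise on $B$.* For GAD, dephasing and depolarizing noise respectively, $\Lambda^{-1}$ equals
$$\lambda^{-1}\mathrm{id}+(\lambda^{-2}-\lambda^{-1})\Delta-(\lambda^{-2}-1)\mathcal R_q,$$
$$\tfrac12(1+\lambda^{-1})\,\mathrm{id}-\tfrac12(\lambda^{-1}-1)\,Z(\cdot)Z,$$
$$\lambda^{-1}\mathrm{id}-(\lambda^{-1}-1)\mathcal R_{1/2}.$$
Each is a real combination of channels whose coefficients have absolute sum $1/\kappa$. Hence $\tilde O=\kappa^k((\Lambda^{-1})^{\otimes k})^\dagger(O)$ is a Hermitian contraction whenever $O$ is, and $\Lambda^{\otimes k}$ has transmission $\kappa^k$.

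By Lemma 2 we may assume $K(\rho)>0$. Let $T,T'$ attain $K(\rho)$, and define the matrix polynomial
$$C(\lambda)=[\Lambda^{\otimes m}(T),\Lambda^{\otimes m}(T')].$$
Lemma 1, applied to $(\Lambda^{\otimes m}\otimes\mathrm{id})\rho$, gives
$$\delta_2(\rho_t)\ge\kappa^{2k}\|C(\lambda)\|_1^2/2160 . \tag{4}$$

*Step 2: the noise on $A$.* We claim that there is a scalar polynomial $p(\lambda)=\lambda^ar(\lambda^2)$ with
$$\deg r\le\nu,\quad\deg p\le e+2\nu,\quad|p(\lambda)|\le\|C(\lambda)\|_1,\quad|p(1)|\ge c_0K(\rho), \tag{5}$$
where $c_0>0$ does not depend on $\rho$.

At $\lambda=0$ all outputs are diagonal, so $C(0)=0$. For dephasing and depolarizing noise, $\deg C\le2m$. For GAD, the $\lambda^{2m}$ coefficients of both factors are multiples of $Z^{\otimes m}$ and commute, so $\deg C\le4m-1$. In every case $\deg C\le e+2\nu$.

Consider first the unital channels. Replacing $\lambda$ by $-\lambda$ composes $\Lambda$ with $W\mapsto ZWZ$ for GAD and dephasing, and with $W\mapsto YW^{\mathsf T}Y$ for depolarizing noise. Therefore $\|C(-\lambda)\|_1=\|C(\lambda)\|_1$, and the even and odd parts of $C$ each have norm at most $\|C(\lambda)\|_1$.

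One of these parts, say $C_*$, has norm at least $K(\rho)/2$ at $\lambda=1$. Take $p=\operatorname{tr}UC_*$, with a unitary $U$ attaining this norm. Its monomials have a common parity and degrees between $1$ and $e+2\nu$. For dephasing and depolarizing noise this gives $\deg r\le m-1$. For $q=\frac12$, the constant terms of both factors are scalars, so $C$ has no linear term and $\deg r\le2m-2$. Thus (5) holds with $c_0=\frac12$.

Now let $q\ne\frac12$. Then $\{\omega^2,I,\sigma_+,\sigma_-\}$ is a basis of the qubit operators. Every output of $\Lambda$ has the form
$$\alpha\,\omega+\lambda(\beta\sigma_++\beta'\sigma_-)+\lambda^2\zeta Z .$$
In a product of two such outputs:

- the coordinate of $\omega^2$ contains only $\lambda^0$ and $\lambda^2$;
- the coordinate of $I$ contains only $\lambda^2$ and $\lambda^4$;
- the coordinates of $\sigma_\pm$ contain only $\lambda$ and $\lambda^3$.

By multilinearity, each coordinate of $C$ in the $m$-fold product basis has the form $\lambda^ar(\lambda^2)$ with $\deg r\le m$. Choose the coordinate that is largest at $\lambda=1$ and rescale it. Equivalence of norms gives (5) with $c_0=c_0(m,q)$.

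*Step 3: factorization.* For $z\in\mathbb C$, put $\mu=\operatorname{Re}z$ if $0<\operatorname{Re}z<1$, and $\mu=0$ otherwise. Then
$$|x-z|\ge|x-\mu|\,|1-z|\qquad(0\le x\le1).$$
For $\operatorname{Re}z\ge1$ this follows from $|x-z|\ge|1-z|$. For $\operatorname{Re}z\le0$ it follows from $|x-z|\ge|x-xz|$. In the remaining case, write $z=\mu+iy$ and use $|1-z|^2\le1+y^2$ and $|x-\mu|\le1$.

Apply this to each root of $r$, and pad the list of $\mu_j$ with zeros to length $\nu$. Since $a\le e+2(\nu-\deg r)$,
$$|p(\lambda)|\ge|p(1)|\,\lambda^e\prod_{j=1}^\nu|\lambda^2-\mu_j| .$$
Together with (4), (5) and Lemma 2, this gives (3) with $c=c_0^2/(2160\cdot64\cdot2^{14m})$. For $c_0=\frac12$ this exceeds $2^{-14m-20}$. Finally, $|\lambda^2-\mu_j|\ge\lambda^2$ for all $j$ once $\lambda$ is small, which gives the late-time bound. ∎

**Theorem 3.** *These bounds are optimal in the following senses.*

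*(a) For GAD with $q=1$ and for the three unital channels, some state with $\delta_2(\rho)>0$ has $\delta_2(\rho_t)=0$ at exactly $\nu$ instants.*

*(b) For the unital channels, some state with $\delta_2(\rho)>0$ has $\delta_2(\rho_t)=O(\lambda^N)$. For dephasing and depolarizing noise, every choice of $\mu_1,\dots,\mu_\nu\in[0,1)$ in (3) is attained by some state at all times, up to factors depending only on $m$ and $k$.*

*(c) For the unital channels and $m\ge2$, the power $4$ in Theorems 1 and 2 cannot be lowered.*

We prove this in the following subsections. For (a) and (b) we use states
$$\rho=2^{-k}(G\otimes I+H\otimes R), \tag{6}$$
where $G$ is a state of $A$ and $G\pm H\ge0$. Unless stated otherwise, $R=X^{\otimes k}$. A subscript $t$ denotes the evolved operator.

Every $\rho_t[O]$ is a combination of $G_t$ and $H_t$, so Lemma 2 gives $\delta_2(\rho_t)=0$ when they commute. Conversely, Lemma 1 with the observables $I$ and $R$ gives
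$$\delta_2(\rho_t)\ge\kappa^{2k}\|[G_t,H_t]\|_1^2/2160 . \tag{7}$$
The zeros of $\delta_2(\rho_t)$ are thus exactly those of $[G_t,H_t]$.

### A. Effect of Generalized Amplitude Damping Channel

#### 1. Dynamics for $q=1$

Choose distinct small $\gamma_1,\dots,\gamma_m>0$, and put
$$h(\gamma)=\prod_j(\gamma-\gamma_j),\qquad a=h(\tfrac12),\qquad b(\gamma)=\frac{h(\gamma)-a}{2\gamma-1}=\sum_{w=0}^{m-1}b_w\gamma^w .$$
As all $\gamma_j\to0$, we have $a\to2^{-m}$ and $b_w\to2^{w-m}$. We may therefore assume that these numbers are positive.

Let $G$ be the diagonal state with weights proportional to $a$ on $|0^m\rangle$ and to $b_w$ on $|1^{w+1}0^{m-1-w}\rangle$. Let $H=\eta X\otimes|0^{m-1}\rangle\langle0^{m-1}|$, with $\eta>0$ small enough that $G\pm H\ge0$.

Each excitation decays with probability $\gamma$. So $H_t=\lambda H$, and $G_t$ is diagonal. Up to a common normalization, its entries at $|0^m\rangle$ and $|10^{m-1}\rangle$ are $a+\gamma b(\gamma)$ and $(1-\gamma)b(\gamma)$. Their difference is $h(\gamma)$. The dissension therefore vanishes exactly at $\gamma_1,\dots,\gamma_m$, which proves (a).

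#### 2. Dynamics for $q=1/2$

Here $I\mapsto I$, $X\mapsto\lambda X$, $Y\mapsto\lambda Y$ and $Z\mapsto\lambda^2Z$. From now on we take
$$G=2^{-m}(I+\eta P),\qquad H=2^{-m}\eta Q \tag{8}$$
in (6), with $P,Q$ traceless and Hermitian and $\eta>0$ small.

*States with the most revivals.* Choose any distinct $\mu_1,\dots,\mu_{2m-2}\in(0,1)$. For $1\le j\le m-1$ set
$$W_j=Z+i\sqrt{\mu_{2j-1}+\mu_{2j}}\,X+i\sqrt{\mu_{2j-1}\mu_{2j}}\,I,\qquad\tilde W_j=(\operatorname{tr}W_j)I-W_j .$$
Direct multiplication gives
$$W_{j,t}\tilde W_{j,t}=\tilde W_{j,t}W_{j,t}=-(\lambda^2-\mu_{2j-1})(\lambda^2-\mu_{2j})\,I .$$
Take $P=\sigma_+\otimes\bigotimes_jW_j+\text{h.c.}$ and $Q=i\sigma_-\otimes\bigotimes_j\tilde W_j+\text{h.c.}$ Then
$$[P_t,Q_t]=2i(-1)^{m-1}\lambda^2\prod_{j=1}^{2m-2}(\lambda^2-\mu_j)\;Z\otimes I ,$$
which proves (a).

*States with the fastest decay.* Take $P=X\otimes Z^{\otimes(m-1)}$, $Q=Z^{\otimes m}$, $R=Z^{\otimes k}$ and $\eta=\frac14$. By (7), $\delta_2(\rho)>0$.

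The state $\rho_t$ has the form of Lemma 3, with $|f\rangle$ the computational basis and $\beta_b=2^{-k}(I+(-1)^bR)$. Up to a sign depending on $f$,
$$\mathbf r_{fb}=\eta\big(\lambda^{2m-1},\,0,\,(-1)^b\lambda^{2m+2k}\big).$$
Hence $\delta_2(\rho_t)=O(\lambda^{8m+4k-2})$, which proves (b).

### B. Effect of Dephasing Channel

*States attaining the whole time dependence.* Given $\mu_1,\dots,\mu_{m-1}\in[0,1)$, use (8) with $\eta=2^{-m-1}$ and
$$P=X\otimes\bigotimes_{j=1}^{m-1}(\sqrt{\mu_j}\,I+X),\qquad Q=Y\otimes\bigotimes_{j=1}^{m-1}(\sqrt{\mu_j}\,I-X).$$
The channel fixes $I$ and multiplies $X$ and $Y$ by $\lambda$. Therefore
$$[P_t,Q_t]=2i\lambda^2\prod_j(\mu_j-\lambda^2)\;Z\otimes I .$$

The state $\rho_t$ has the form of Lemma 3, where $f_j=\pm1$ label the eigenvectors of $X$ on the last $m-1$ qubits of $A$, and
$$\mathbf r_{fb}=\eta\Big(\lambda\prod_j(\sqrt{\mu_j}+\lambda f_j),\ \ (-1)^b\lambda^{k+1}\prod_j(\sqrt{\mu_j}-\lambda f_j),\ \ 0\Big).$$
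These vectors have length below $\frac12$, and their cross product has length $2\eta^2\lambda^{k+2}\prod_j|\lambda^2-\mu_j|$. Lemma 3 and (7) give
$$c_1\lambda^{2k+4}\prod_j(\lambda^2-\mu_j)^2\le\delta_2(\rho_t)\le c_2\lambda^{2k+4}\prod_j(\lambda^2-\mu_j)^2, \tag{9}$$
with $c_1,c_2>0$ depending only on $m$ and $k$. This is the time dependence in (3), which is the meaning of attainment in (b). Distinct positive $\mu_j$ prove (a), and $\mu_j=0$ gives decay as $\lambda^{4m+2k}$.

*States attaining the fourth power.* Let $m\ge2$. On two qubits of $A$ and one of $B$, take
$$\rho^\varepsilon=\tfrac12\sum_{b=0,1}\Big[(1-\varepsilon)\,\tau(\mathbf a_b)\otimes|+\rangle\langle+|\;+\;\varepsilon\,\tau(\mathbf a'_b)\otimes|-\rangle\langle-|\Big]\otimes|b\rangle\langle b| ,$$
where $\mathbf a_0=0$, $\mathbf a_1=\mathbf a_0'=\hat{\mathbf x}/2$ and $\mathbf a'_1=\hat{\mathbf y}/2$. All other qubits are maximally mixed.

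Let $\Pi_\pm$ project the second qubit on $|\pm\rangle$. These projectors commute with $\rho^\varepsilon$. For any POVM $\{M_j\}$, the POVM $\{\Pi_\pm M_j\Pi_\pm\}$ therefore reproduces the outcome $j$ and also reveals the sign, so it loses no more information. Its loss is the weighted sum of the losses in the two branches. The normalized minus branch does not depend on $\varepsilon$ and has $K>0$. By Lemma 1,
$$\delta_2(\rho^\varepsilon)\ge c_3\,\varepsilon$$
with $c_3>0$ independent of $\varepsilon$.

The noise flips the sign with probability $(1-\lambda)/2$. Given either final sign, the probability $\theta$ that the initial sign was minus is at most $2\varepsilon/(1-\lambda)$. The conditional Bloch vectors for $b=0,1$ are
$$\tfrac{\lambda}{2}\,\theta\,\hat{\mathbf x}\qquad\text{and}\qquad\tfrac\lambda2\big[(1-\theta)\hat{\mathbf x}+\theta\hat{\mathbf y}\big].$$
Their cross product has length $\lambda^2\theta^2/4$. Lemma 3 gives
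$$\delta_2(\rho^\varepsilon_t)\le C\,\varepsilon^4/(1-\lambda)^4 . \tag{10}$$

Integrate over a window $[t_0,t_1]$ with $0<t_0<t_1$ and let $\varepsilon\to0$. This excludes every power below $4$ in Theorem 1. It does the same in (3), because by compactness the integral of the time-dependent factor there has a positive minimum over $\mu_j\in[0,1]$. This proves (c).

We used only that $I$ is fixed and that $X,Y$ are multiplied by $\lambda$ on $A$. The noise on $B$ merely changes the states $\beta_b$ in Lemma 3. So (c) holds for GAD with $q=\frac12$ as well.

### C. Effect of Depolarizing Channel

*Dynamics of $\delta_2$.* As a function of $\lambda$, this channel acts on $I,X,Y$ exactly as dephasing does. Both (9) and (10) hold unchanged, and the proof of Theorem 3 is complete. ∎

*Dynamics of $\delta_1$.* No bound like those above holds for the one-particle dissension.

**Proposition 4.** *For all sufficiently small $p>0$, the three-qubit state*
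$$\rho=\tfrac14\,I\otimes I\otimes|0\rangle\langle0|+p\big(|111\rangle\langle111|-|110\rangle\langle110|\big)$$
*has $\delta_1(\rho)<0$, while under depolarizing noise $\delta_1(\rho_t)=0$ for all sufficiently large $t$.*

*Proof.* Qubits $1$ and $2$ are uncorrelated at all times. The bracket in (1) therefore equals $I(1:2|3)-I(1:2|M)$, where $M$ is the measurement on qubit $3$.

The state stays diagonal, and the noise flips each bit with probability $(1-\lambda)/2$. A tilted measurement adds an independent flip of the third bit. Up to relabelling, its total flip probability is $(1-u)/2$, with any $u\in[0,\lambda]$. Let $\mathcal I(\lambda,u)$ be the mutual information of the first two bits given the outcome. Then
$$\delta_1(\rho_t)=\mathcal I(\lambda,\lambda)-\max_{0\le u\le\lambda}\mathcal I(\lambda,u).$$

At $\lambda=u=1$, outcome $1$ leaves the first two bits deterministic, and outcome $0$ leaves them within $O(p)$ of uniform. Thus $\mathcal I(1,1)=O(p^2)$. At $u=1-2p$, outcome $1$ has probability $2p(1-p)$. Its conditional distribution tends to the correlated distribution $(1,1,1,5)/8$ as $p\to0$. Hence $\mathcal I(1,1-2p)$ is at least a constant times $p$, and $\delta_1(\rho)<0$ for small $p$.

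Fix such a $p$, and encode the bit values $1,0$ as signs $+1,-1$. Outcome $s$ has probability $[1+(2p-1)us]/2$. The conditional distribution of the other two signs is
$$\tfrac14\big[1+v\lambda(s_1+s_2)+v\lambda^2s_1s_2\big],\qquad v=\frac{2pus}{1+(2p-1)us},$$
and its covariance is $\lambda^2v(1-v)$.

Near the uniform distribution, the mutual information of two signs is analytic in their means and covariance. It is nonnegative and vanishes at zero covariance. It therefore equals the squared covariance times an analytic function, whose value at the uniform distribution is $\frac12$. It follows that
$$\mathcal I(\lambda,u)=\lambda^4u^2\phi(\lambda,u),$$
with $\phi$ analytic near the origin and $\phi(0,0)=2p^2$.

For small $\lambda$, then, $\partial_u\mathcal I=\lambda^4u(2\phi+u\,\partial_u\phi)\ge0$ on $[0,\lambda]$. The maximum is at $u=\lambda$, and $\delta_1(\rho_t)=0$. ∎

This state is diagonal, so the example also shows that a nonzero $\delta_1$ need not indicate quantum correlation.

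## IV. Conclusion

The robustness of $\delta_2$ observed in [6] holds for every state, in a quantitative form. Over any time window, a fixed multiple of the fourth power of the initial value survives, and no smaller power works in general. For the three-qubit setting of [6], the results read as follows.

| Channel | Largest number of zeros of $\delta_2$ | Fastest decay |
|---|---|---|
| GAD, $q=1$ | $2$ | no faster than $e^{-9\Gamma t}$ |
| GAD, $q=\frac12$ | $2$ | $e^{-9\Gamma t}$, attained |
| Dephasing | $1$ | $e^{-5\Gamma t}$, attained |
| Depolarizing | $1$ | $e^{-10\Gamma t}$, attained |

Every zero is followed at once by a revival, and such revivals occur even under unital Markovian noise. The one-particle dissension $\delta_1$ has no such protection.

We have not optimized the constants. We do not claim that the decay rate or the fourth power is optimal for GAD with $q\neq\frac12$, or that the fourth power is optimal for a single measured qubit. The corresponding questions for the monogamy score are not treated here.

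## References

[1] T. Yu and J. H. Eberly, Phys. Rev. Lett. **93**, 140404 (2004).

[2] H. Ollivier and W. H. Zurek, Phys. Rev. Lett. **88**, 017901 (2001); L. Henderson and V. Vedral, J. Phys. A **34**, 6899 (2001).

[3] T. Werlang, S. Souza, F. F. Fanchini and C. J. Villas-Boas, Phys. Rev. A **80**, 024103 (2009).

[4] F. Ciccarello and V. Giovannetti, arXiv:1105.5551.

[5] A. Streltsov, H. Kampermann and D. Bruß, arXiv:1106.2028.

[6] P. K. Sarangi and I. Chakrabarty, arXiv:1411.7579.

[7] I. Chakrabarty, P. Agrawal and A. K. Pati, arXiv:1006.5784.

[8] A. Ferraro, L. Aolita, D. Cavalcanti, F. M. Cucchietti and A. Acín, arXiv:0908.3157.

[9] K. P. Seshadreesan and M. M. Wilde, Phys. Rev. A **92**, 042321 (2015); M. Piani, arXiv:1501.06855.

[10] M. Piani, arXiv:1206.0231.

[11] B. Dakić, V. Vedral and Č. Brukner, Phys. Rev. Lett. **105**, 190502 (2010).

[12] S. Rahimi-Keshari, C. M. Caves and T. C. Ralph, arXiv:1209.2221. Commutator norms were proposed as measures of discord by Y. Guo, Sci. Rep. **6**, 25241 (2016).

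[13] C. A. Fuchs and C. M. Caves, Phys. Rev. Lett. **73**, 3047 (1994); arXiv:quant-ph/9604001.

[14] M. Ozawa, Phys. Lett. A **320**, 367 (2004); X.-M. Lu and X. Wang, Phys. Rev. Lett. **126**, 120503 (2021).

[15] C. Pearcy and A. Shields, J. Funct. Anal. **33**, 332 (1979).

[16] S. Rana, P. Parashar, A. Winter and M. Lewenstein, Phys. Rev. A **96**, 052336 (2017).
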